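\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Counting integers by least invariant factor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\lambda_1(n)$ for the least invariant factor of the group $(\Z/n\Z)^\times$. Chang and Martin found asymptotic formulas for the number of $n\le x$ with $\lambda_1(n)\ne2$, and for the number with $\lambda_1(n)$ equal to a given even $q\ge4$, by developing a Selberg--Delange method that is uniform in the modulus. We give a short proof of both formulas from the prime number theorem for a fixed progression and the Brun--Titchmarsh inequality. A single upper bound disposes of all large values of $\lambda_1(n)$ at once, so that no uniform asymptotic formula is needed. The proof also removes a factor $(\log\log x)^2$ from the error term of the second formula, which is then best possible.
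\end{abstract}

\maketitle

\section{Introduction}

For $n\ge3$, the group $M_n=(\Z/n\Z)^\times$ is a product of cyclic groups whose orders $d_1,\dots,d_\ell>1$ are uniquely determined by the requirement $d_1\mid d_2\mid\cdots\mid d_\ell$. The last of these invariant factors is the Carmichael function $\lambda(n)$. The first, written $\lambda_1(n)$, is always even, and its distribution was determined by Chang and Martin~\cite{CM}. The purpose of this note is to give a simpler proof of their two main theorems.

The groups $M_1$ and $M_2$ are trivial. We put $\lambda_1(1)=\lambda_1(2)=\infty$ and regard $\infty$ as a multiple of every positive integer; any other convention changes our counts by at most~$2$.

\begin{definition}
Let $T(x)=\#\{n\le x\colon\lambda_1(n)\ne2\}$.
\end{definition}

The following is \cite[Theorem~1.2]{CM}.

\begin{theorem} \label{T thm}
If $x\ge2$, then
\[
T(x)=(H_4+H_6)\frac x{\sqrt{\log x}}+O\bigg(\frac x{(\log x)^{3/4}}\bigg),
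\]
the constants being
\begin{equation} \label{H4 H6}
H_4=\frac3{2^{5/2}}\prod_{p\equiv3\mod4}\bigg(1-\frac1{p^2}\bigg)^{1/2},
\qquad
H_6=\frac7{2^{5/2}\,3^{3/4}}\prod_{p\equiv5\mod6}\bigg(1-\frac1{p^2}\bigg)^{1/2}.
\end{equation}
\end{theorem}

The second theorem concerns the individual values of $\lambda_1(n)$. We write $\ord_q(p)$ for the multiplicative order of $p$ modulo~$q$.

\begin{definition} \label{Eq def}
For even $q\ge4$, let $E_q(x)=\#\{n\le x\colon\lambda_1(n)=q\}$. Put $\kappa_q=1/(p^r(p-1))$ if some odd prime power $p^r\|q$, with $r\ge1$, satisfies $q/p^r\mid p-1$, and put $\kappa_q=0$ otherwise. (Such a $p$ must be the largest prime factor of $q$, so it is unique. Note that $\kappa_q\le1/q$.) Finally, set
\begin{equation} \label{Hq}
H_q=\frac{3(1+\kappa_q)}{2\Gamma(1/\phi(q))}
\bigg(\frac{\phi(q)}q\prod_{\substack{\chi\mod q\\\chi\ne\chi_0}}L(1,\chi)\bigg)^{1/\phi(q)}
\prod_{\substack{p\nmid q\\p\not\equiv1\mod q}}\bigg(1-\frac1{p^{\ord_q(p)}}\bigg)^{1/\ord_q(p)}.
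\end{equation}
\end{definition}

\begin{theorem} \label{Eq thm}
If $q\ge4$ is even and $x\ge2$, then
\[
E_q(x)=\frac{H_qx}{(\log x)^{1-1/\phi(q)}}+O_q\bigg(\frac x{(\log x)^{1-1/(2\phi(q))}}\bigg).
\]
\end{theorem}

\noindent This is \cite[Theorem~1.4]{CM}, except that the error term there has an additional factor $(\log\log x)^2$. Formula~\eqref{Hq} reduces to~\eqref{H4 H6} for $q=4$ and $q=6$, because $\kappa_4=0$, $\kappa_6=\frac16$, $\Gamma(\frac12)=\sqrt\pi$, and the nonprincipal characters modulo $4$ and $6$ have $L(1,\chi)=\pi/4$ and $\pi/(2\sqrt3)$, respectively.

As in~\cite{CM}, we approach $E_q(x)$ through a counting function with multiplicative structure.

\begin{definition}
For even $q\ge4$, let $D_q(x)=\#\{n\le x\colon q\mid\lambda_1(n)\}$.
\end{definition}

For fixed $q$, estimating $D_q(x)$ is a problem of the kind first solved by Landau~\cite{Landau}. The difficulty in both theorems is that infinitely many other values of $\lambda_1(n)$ must be controlled together. Chang and Martin use M\"obius inversion and an elementary bound \cite[Lemma~6.3]{CM} that takes over once the modulus is a power of $\log x$. For smaller moduli they need an estimate for $D_q(x)$ that is uniform in $q$, and to obtain it they bound $L$-functions near a possible exceptional zero and rework the Selberg--Delange method with explicit parameters. Martin and Nguyen~\cite{MN} applied that machinery to the least primary factor of $M_n$. More recently, Singha Roy~\cite{SR} extended the Selberg--Delange method to products of Dirichlet $L$-functions and, adding arguments from the anatomy of integers, estimated $D_q(x)$ and $E_q(x)$ uniformly for $q$ up to any fixed power of $\log x$. We do not recover the uniform estimates of~\cite{CM} or~\cite{SR}; our point is that Theorems~\ref{T thm} and~\ref{Eq thm} do not require them.

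The simplification comes from treating the integers with $\lambda_1(n)>Q$ as a single set. Its indicator function is submultiplicative, so Chebyshev's identity for $\log n$ saves a full factor of $\log x$ \emph{before} the set is split according to the value of $\lambda_1(n)$. What remains is a sum of reciprocals, which is bounded by a convergent series over the moduli. The outcome (Proposition~\ref{tail prop}) is that
\[
\#\{n\le x\colon\lambda_1(n)>Q\}\ll_\ep\frac x{(\log x)^{1-\ep}}
\]
for a constant $Q=Q(\ep)$. Only finitely many moduli are left, and for each of them it is enough to solve a first-order differential equation. No contour integration or M\"obius inversion occurs in the argument.

The individual tools are not new. Lemma~\ref{log lemma} is the familiar first step in work of Wirsing~\cite{Wirsing} and of Halberstam and Richert~\cite{HR}. Proposition~\ref{mean prop} is an easy case of the method of Wirsing and of Levin and Fa\u{\i}nle\u{\i}b~\cite{LF}; see Moree~\cite{Moree}, who applies this method to integers with prime factors in one residue class and identifies the constant in the same way. The description of the integers counted by $D_q(x)$, the Euler product calculation giving $H_q$, and the use of Brun--Titchmarsh for large moduli are all in~\cite{CM}. We prove everything that we use, apart from the classical facts quoted in Section~\ref{classical sec}.

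Section~\ref{mean sec} contains the two general results on mean values. We apply them to $D_q(x)$ in Section~\ref{Dq sec} and to large values of $\lambda_1(n)$ in Section~\ref{tail sec}. Theorems~\ref{Eq thm} and~\ref{T thm} then follow in Sections~\ref{Eq sec} and~\ref{T sec}. Throughout, $p$ denotes a prime.

\section{Classical results on primes} \label{classical sec}

We quote two theorems. The first is the prime number theorem for a fixed modulus $q\ge1$, with a weak error term (see \cite[Section~11.3]{MV}):
\begin{equation} \label{PNT}
\sum_{\substack{p\le y\\p\equiv1\mod q}}\log p=\frac y{\phi(q)}+O_q\bigg(\frac y{\log^2(2y)}\bigg)\qquad(y\ge1).
\end{equation}
The second is the Brun--Titchmarsh inequality \cite[Theorem~2]{MVsieve}, by which the number of primes $p\le y$ with $p\equiv1\mod q$ is at most $2y/(\phi(q)\log(y/q))$ whenever $y>q$. It shows that the reciprocals of such primes in $(2^{j-1}q,2^jq]$ have sum $\ll1/(j\phi(q))$ for each $j\ge1$. Adding over $j\ll\log x$ gives the well-known bound
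\begin{equation} \label{BT}
\sum_{\substack{p\le x\\p\equiv1\mod q}}\frac1p\ll\frac{\log\log x}{\phi(q)}\qquad(q\ge1,\ x\ge e^e),
\end{equation}
with an absolute constant. We also use the elementary estimate $\phi(q)\gg q^{2/3}$, which shows that $\phi(q)\to\infty$ and that $\sum_q\phi(q)^{-2}$ converges.

\section{Mean values of multiplicative functions} \label{mean sec}

Both the main terms and the bound for large $\lambda_1(n)$ will come from the following lemma.

\begin{lemma} \label{log lemma}
Suppose that $f\colon\N\to[0,1]$ satisfies $f(mn)\le f(m)f(n)$ for all coprime $m$ and $n$. Then for $x\ge1$,
\[
(\log x)\sum_{n\le x}f(n)\le\sum_{m\le x}f(m)\sum_{p\le x/m}f(p)\log p+O(x).
\]
If $f$ is multiplicative, then this holds with $=$ in place of $\le$.
\end{lemma}

\begin{proof}
Since $\sum_{n\le x}\log(x/n)\le x$ and $\log n=\sum_{p^\nu\mid n}\log p$, the left-hand side is
\[
\sum_{mp^\nu\le x}f(mp^\nu)\log p+O(x).
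\]
The terms with $\nu\ge2$ or $p\mid m$ contribute $\ll x\sum_p\sum_{\nu\ge2}p^{-\nu}\log p\ll x$. In every other term we replace $f(mp)$ by $f(m)f(p)$, which is at least as large, and is equal if $f$ is multiplicative. Dropping the restriction $p\nmid m$ then changes the sum by $O(x)$.
\end{proof}

For multiplicative $f$, the lemma amounts to a differential equation.

\begin{proposition} \label{mean prop}
Let $f\colon\N\to[0,1]$ be multiplicative, and suppose that for some $\beta>0$,
\[
\sum_{p\le y}f(p)\log p=\beta y+O_f\bigg(\frac y{\log^2(2y)}\bigg)\qquad(y\ge1).
\]
Then the limit $K=\lim_{s\to1^+}(s-1)^\beta\sum_{n\ge1}f(n)n^{-s}$ exists, and for $x\ge2$,
\[
\sum_{n\le x}f(n)=\frac K{\Gamma(\beta)}\frac x{(\log x)^{1-\beta}}+O_f\bigg(\frac x{\log x}\bigg).
\]
\end{proposition}

\begin{proof}
Implied constants may depend on $f$. For $u>0$, put $x=e^u$ and
\[
a(u)=e^{-u}\sum_{n\le e^u}f(n),\qquad
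Y(u)=\int_0^ua(v)\,dv=\sum_{n\le e^u}\frac{f(n)}n-a(u),
\]
noting that $0\le a(u)\le1$. Lemma~\ref{log lemma}, divided by $x$, gives
\begin{equation} \label{ODE}
ua(u)=\beta Y(u)+O\bigg(1+\sum_{m\le x}\frac1{m\log^2(2x/m)}\bigg)=\beta Y(u)+O(1),
\end{equation}
because the terms with $x/2^j<m\le x/2^{j-1}$ contribute $O(1/j^2)$ for each $j\ge1$.

The function $Y$ is continuous and piecewise smooth, with derivative $a$. Thus~\eqref{ODE} says that $(u^{-\beta}Y(u))'\ll u^{-\beta-1}$. Hence $u^{-\beta}Y(u)$ tends to a limit $c$ as $u\to\infty$, and integrating from $u$ to $\infty$ gives $Y(u)=cu^\beta+O(1)$ for all $u>0$. Substituting this into~\eqref{ODE}, we obtain
\[
a(u)=\beta cu^{\beta-1}+O(1/u).
\]
This is the required formula, provided that $K=\beta c\,\Gamma(\beta)$. To check that, let $\delta\to0^+$ in
\[
\sum_{n\ge1}\frac{f(n)}{n^{1+\delta}}
=\delta\int_0^\infty e^{-\delta u}\sum_{n\le e^u}\frac{f(n)}n\,du
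=\delta\int_0^\infty e^{-\delta u}\big(cu^\beta+O(1)\big)\,du
=\frac{\beta c\,\Gamma(\beta)}{\delta^\beta}+O(1).\qedhere
\]
\end{proof}

\section{Counting $n$ with $q\mid\lambda_1(n)$} \label{Dq sec}

All the group theory that we need is in the next lemma (compare \cite[Lemma~5.1 and Proposition~5.3]{CM}). The greatest common divisor of the empty set is taken to be $\infty$.

\begin{lemma} \label{gcd lemma}
If $4\mid n$, then $\lambda_1(n)=2$. Otherwise,
\[
\lambda_1(n)=\gcd\{\phi(p^\nu)\colon p^\nu\|n,\ p\text{ odd}\}.
\]
In particular, $\lambda_1(n)$ is even for $n\ge3$, and $\lambda_1(mn)=\gcd(\lambda_1(m),\lambda_1(n))$ for coprime $m$ and $n$.
\end{lemma}

\begin{proof}
We may assume that $n\ge3$. By the Chinese remainder theorem, $M_n$ is a product of cyclic groups of even orders $m_1,\dots,m_\ell$: each odd $p^\nu\|n$ contributes the order $\phi(p^\nu)$, while $2^\nu\|n$ contributes nothing if $\nu\le1$, the order $2$ if $\nu=2$, and the orders $2$ and $2^{\nu-2}$ if $\nu\ge3$. The invariant factors are the entries greater than $1$ in the Smith normal form of $\operatorname{diag}(m_1,\dots,m_\ell)$. Row and column operations preserve the gcd of the entries, so the first entry of this form is $\gcd(m_1,\dots,m_\ell)$. Being even, it equals $\lambda_1(n)$.
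\end{proof}

For even $q\ge4$, let $\A_q$ be the set of odd prime powers $p^\nu$, $\nu\ge1$, with $q\mid\phi(p^\nu)$. If $p^r\|q$ with $r\ge0$, then $q\mid p^{\nu-1}(p-1)$ exactly when $\nu>r$ and $q/p^r\mid p-1$. Separating the cases $r=0$ and $r\ge1$, we see that $\A_q$ consists of
\begin{enumerate}
\item all powers of the primes $p\equiv1\mod q$, and
\item the powers $p^{r+1},p^{r+2},\dots$ of the prime in Definition~\ref{Eq def}, if there is such a prime.
\end{enumerate}
The reciprocals of the elements of the second kind have sum $\kappa_q$.

\begin{proposition} \label{Dq prop}
If $q\ge4$ is even and $x\ge2$, then
\[
D_q(x)=\frac{H_qx}{(\log x)^{1-1/\phi(q)}}+O_q\bigg(\frac x{\log x}\bigg).
\]
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of $\{n\colon q\mid\lambda_1(n)\}$. By Lemma~\ref{gcd lemma}, $f$ is multiplicative, and the prime powers at which it equals $1$ are $2$ and the elements of $\A_q$. In view of~\eqref{PNT}, Proposition~\ref{mean prop} applies with $\beta=1/\phi(q)$, and the Euler product of $\sum f(n)n^{-s}$ gives
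\[
K=\frac32(1+\kappa_q)\lim_{s\to1^+}(s-1)^\beta\prod_{p\equiv1\mod q}(1-p^{-s})^{-1}.
\]
If $p\nmid q$ and $d=\ord_q(p)$, then as $\chi$ runs over the characters modulo $q$, the value $\chi(p)$ equals each $d$th root of unity $\phi(q)/d$ times. So $\prod_\chi(1-\chi(p)p^{-s})=(1-p^{-ds})^{\phi(q)/d}$, and for real $s>1$,
\[
\prod_{p\equiv1\mod q}(1-p^{-s})^{-1}
=\bigg(\prod_{\chi\mod q}L(s,\chi)\bigg)^\beta
\prod_{\substack{p\nmid q\\p\not\equiv1\mod q}}\big(1-p^{-s\ord_q(p)}\big)^{1/\ord_q(p)}.
\]
The last product converges uniformly for $s\ge1$, since $\ord_q(p)\ge2$ in it. As $s\to1^+$, we have $(s-1)L(s,\chi_0)\to\phi(q)/q$ and $L(s,\chi)\to L(1,\chi)$ for $\chi\ne\chi_0$. Therefore $K/\Gamma(\beta)=H_q$.
\end{proof}

\section{Counting $n$ with $\lambda_1(n)$ large} \label{tail sec}

We come to the estimate that takes the place of uniformity in $q$.

\begin{proposition} \label{tail prop}
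For every $\ep>0$ there is a constant $Q=Q(\ep)\ge6$ such that for $x\ge2$,
\[
\#\{n\le x\colon\lambda_1(n)>Q\}\ll_\ep\frac x{(\log x)^{1-\ep}}.
\]
\end{proposition}

\begin{proof}
We may assume that $x\ge e^e$. By the description of $\A_q$ and by~\eqref{BT}, there is an absolute constant $C$ such that for all even $q\ge4$,
\[
S_q:=\sum_{\substack{a\in\A_q\\a\le x}}\frac1a\le\frac1q+\sum_{\substack{p\le x\\p\equiv1\mod q}}\frac2p\le\frac{C\log\log x}{\phi(q)}.
\]
Choose $Q\ge6$ so that $C/\phi(q)\le\ep/2$ for all $q>Q$.

Lemma~\ref{gcd lemma} gives $\lambda_1(mn)\le\min\{\lambda_1(m),\lambda_1(n)\}$ for coprime $m$ and $n$, so Lemma~\ref{log lemma} applies to the indicator function of $\{n\colon\lambda_1(n)>Q\}$. Since $\sum_{p\le y}\log p\ll y$, it yields
\begin{equation} \label{save log}
\#\{n\le x\colon\lambda_1(n)>Q\}\ll\frac x{\log x}\bigg(1+\sum_{\substack{m\le x\\\lambda_1(m)>Q}}\frac1m\bigg).
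\end{equation}
Every even $m$ in this sum is twice an odd one in the sum, so it suffices to consider odd $m$. The integer $1$ and the prime powers contribute $O(\log\log x)$. Any other odd $m$ is a product of $k\ge2$ distinct elements of $\A_q$, where $q=\lambda_1(m)$ is even and exceeds $Q$. These $m$ therefore contribute at most
\[
\sum_{\substack{q>Q\\q\text{ even}}}\sum_{k\ge2}\frac{S_q^k}{k!}
\le\sum_{\substack{q>Q\\q\text{ even}}}S_q^2e^{S_q}
\le(C\log\log x)^2(\log x)^{\ep/2}\sum_{q\ge1}\frac1{\phi(q)^2}
\ll_\ep(\log x)^\ep.
\]
The proposition now follows from~\eqref{save log}.
\end{proof}

\section{Counting $n$ with $\lambda_1(n)=q$} \label{Eq sec}

From here on, only finitely many moduli are involved.

\begin{proof}[Proof of Theorem~\ref{Eq thm}]
Take $Q$ from Proposition~\ref{tail prop} with $\ep=1/(2\phi(q))$. Then
\[
0\le D_q(x)-E_q(x)\le\sum_{2\le k\le Q}D_{kq}(x)+\#\{n\le x\colon\lambda_1(n)>Q\}.
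\]
If $p$ is a prime factor of $k$, then $\phi(kq)\ge\phi(pq)\ge2\phi(q)$; for $p=2$ this uses that $q$ is even. By Propositions~\ref{Dq prop} and~\ref{tail prop}, each of the $O_q(1)$ terms on the right is thus $\ll_qx/(\log x)^{1-\ep}$. Applying Proposition~\ref{Dq prop} to $D_q(x)$ finishes the proof.
\end{proof}

\begin{remark}
The error term in Theorem~\ref{Eq thm} cannot be reduced. Indeed, $D_q(x)-E_q(x)\ge D_{2q}(x)$, where $\phi(2q)=2\phi(q)$, and $H_{2q}>0$ because $L(1,\chi)\ne0$. So by Proposition~\ref{Dq prop}, the main term exceeds $E_q(x)$ by $\gg_qx/(\log x)^{1-1/(2\phi(q))}$ for all large $x$.
\end{remark}

\section{Counting $n$ with $\lambda_1(n)\ne2$} \label{T sec}

Proposition~\ref{tail prop} also allows us to sum Theorem~\ref{Eq thm} over $q$.

\begin{proof}[Proof of Theorem~\ref{T thm}]
Take $Q$ from Proposition~\ref{tail prop} with $\ep=\frac14$, so that $Q$ is an absolute constant. Then
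\[
T(x)=E_4(x)+E_6(x)+\sum_{\substack{8\le q\le Q\\q\text{ even}}}E_q(x)+O\bigg(\frac x{(\log x)^{3/4}}\bigg).
\]
Since $\phi(4)=\phi(6)=2$ and $\phi(q)\ge4$ for $q\ge8$, the result follows on applying Theorem~\ref{Eq thm} to each term.
\end{proof}

\begin{remark}
A secondary term comes with no more work. By the same argument with $\ep=\frac16$, the number of $n\le x$ with $\lambda_1(n)\ge14$ is $\ll x/(\log x)^{5/6}$. Checking the values $\lambda_1(n)=2,4,\dots,12$ shows that $T(x)$ equals $D_4(x)+D_6(x)+D_{10}(x)-D_{12}(x)$ up to an error of this size. Proposition~\ref{Dq prop} then gives
\[
T(x)=(H_4+H_6)\frac x{\sqrt{\log x}}+(H_{10}-H_{12})\frac x{(\log x)^{3/4}}+O\bigg(\frac x{(\log x)^{5/6}}\bigg).
\]
\end{remark}

\end{document}
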